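\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Lacunas and traces of volume functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that the volume cut by a hyperplane from a body with smooth irreducible algebraic boundary is an algebraic function in some domain of hyperplanes. By a theorem of V.A.~Vassiliev, the real section of the boundary then has zero intersection index with every vanishing cycle of its complex section. In even dimensions, his proof rests on a separate non-integrability theorem and on reflection groups. We give a short proof which needs neither, and is the same in all dimensions. If some index were non-zero, the volume of the whole body would be a linear combination of differences of branches of the volume function, and summation over the monodromy group would show that this volume is zero.
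\end{abstract}

\maketitle

\section{Introduction}

Archimedes found the volume of a spherical segment, and his answer is algebraic in the cutting plane. Newton \cite{Newton} showed that the area of a segment of a smooth plane oval admits no such formula. V.I.~Arnold \cite{Aprob} asked what happens for other bodies and dimensions. Vassiliev \cite{V15} proved that no smooth body in $\R^{2k}$ has an algebraic volume function. For convex bodies in $\R^{2k+1}$, a recent preprint of Shan \cite{Shan} shows that only the ellipsoids have one. A survey of the subject is given in \cite{survey}.

The volume can nevertheless be algebraic in a part of the space of hyperplanes, called a {\em lacuna}. The main result of \cite{V18} (Theorem 1 there) is a homological obstruction to lacunas. Its proof has two cases. In odd dimensions one iterates a Picard--Lefschetz transformation. In even dimensions one appeals to the main construction of \cite{V15}: the intersection form is transferred to a lattice of function germs, and the resulting reflection group is shown to be infinite.

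We replace both cases by one summation over a finite group. A difference of two branches of a finite-valued function has zero trace, while a non-zero constant does not. If the obstruction is non-trivial, then the integral over some Lefschetz thimble is proportional to such a difference. All thimbles are conjugate up to sign, and the volume of the whole body is a linear combination of their integrals. So this volume has zero trace, which is impossible.

The two facts about thimbles are not new, although we prove them here. Lemma \ref{conj} is a version of Lefschetz's theorem on the conjugacy of vanishing cycles, see \cite[\S 7]{Lamotke} and, in our setting, \cite[\S 3]{V15}. Lemma \ref{sum} is a weak form of a decomposition from \cite[\S 3]{V15} and \cite[\S III.3]{APLT}. The idea of drawing the contradiction from the total volume is also due to \cite{V15}. Averaging over a finite monodromy group is a standard device; H\"agg and Shapiro \cite{HS} use it in the related problem of algebraic Cauchy transforms of ovals. Our contribution is to apply it to the branches of the volume function itself.

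\subsection{Notation and definitions}

Let $W \subset \R^N$, $N \ge 2$, be a non-empty bounded domain with smooth boundary, possibly disconnected. We write ${\mathcal P}$ and ${\mathcal P}_\C \supset {\mathcal P}$ for the spaces of real and complex affine hyperplanes
$$X=\{a\cdot x+b=0\}, \qquad a \cdot x = a_1x_1+\dots+a_Nx_N .$$
The real hyperplanes transversal to $\partial W$ form an open set $\Reg_\R \subset {\mathcal P}$. A connected component of this set is a {\em lacuna} if, for some non-zero polynomial $F$, the volumes $V$ of the two parts into which its hyperplanes divide $W$ satisfy $F(a,b,V)=0$.

Homology is taken with integer coefficients, and $dx$ stands for $dx_1\wedge\dots\wedge dx_N$.

\section{The homological obstruction}

As in \cite{V18}, let $\partial W$ be a union of components of the real zero set of an irreducible real polynomial, and let the complex zero set $A\subset \C^N$ of this polynomial be non-singular along $\partial W$. Elsewhere $A$ may have arbitrary singularities. Denote its non-singular part by $\breve A$. The polynomial is irreducible also over $\C$, since otherwise it would be proportional to some $Q\bar Q$ and all its real zeros would be singular. Hence all non-empty Zariski open subsets of $\breve A$ are connected.

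We first describe the objects involved in the theorem, together with the classical facts about them that we use.

\subsection{Cycles and integrals}

Choose an algebraic Whitney stratification, with connected strata, of the union of $A$ and the hyperplane at infinity in $\CP^N$. Let $\Reg\subset{\mathcal P}_\C$ be the set of {\em generic} hyperplanes, that is, of those whose closures are transversal to all strata. It is open and its complement lies in an algebraic hypersurface. So it is connected, as is its intersection with any ball in ${\mathcal P}_\C$.

Thom's isotopy lemma \cite{GM} says that a proper map from a Whitney stratified set to a manifold, submersive on each stratum, is locally trivial compatibly with the strata. Thus the pairs $(\breve A,\breve A\cap X)$ form a fiber bundle over $\Reg$. Paths in $\Reg$ transport the groups
$$\HH(X)=H_{N-1}(\breve A,\breve A\cap X) \quad \mbox{and} \quad H_{N-2}(\breve A\cap X),$$
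preserving the boundary operator $\partial$ between them and the intersection index $\langle\cdot,\cdot\rangle$ in the complex manifold $\breve A\cap X$. Fix a real hyperplane $X_0\in\Reg$ and put $\pi=\pi_1(\Reg,X_0)$.

For a constant vector $v$ with $a\cdot v\ne0$, consider the $(N-1)$-form
$$\omega_X=\frac{a\cdot x+b}{a\cdot v}\ \iota_v\,dx, \qquad d\omega_X=dx .$$
It is closed on $\breve A$ and vanishes at all points of $X$, so it can be integrated over any $\Gamma\in\HH(X)$. The result does not depend on $v$: if we close up $\Gamma$ by a chain in $X$, it equals the integral of $dx$ over a chain in $\C^N$ bounded by the obtained cycle.

When $\Gamma$ moves together with $X$, the same two properties of $\omega_X$ show that the motion of the cycle contributes nothing to the derivative of the integral. Therefore the integral is holomorphic in $X$. Denote its germ by $\Int(\Gamma)$. The map $\Int$ is additive and turns the transport of cycles into analytic continuation. For $\Gamma\in\HH(X_0)$, the elements of the $\pi$-orbit of $\Int(\Gamma)$ are called its {\em branches}.

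The hyperplane $X_0$ divides the oriented boundary $\partial W$ into two relative cycles $\Gamma_\pm\in\HH(X_0)$. Their boundaries $\Delta_\pm(X_0)=\partial\Gamma_\pm$ are given by the manifold $X_0\cap\partial W$ with two opposite orientations. By Stokes' formula, the values of $\Int(\Gamma_\pm)$ at real hyperplanes near $X_0$ are the volumes of the two parts of $W$. To move these particular cycles with $X$ we need only transversality to $\partial W$. So the two volumes extend holomorphically to a neighborhood of any point of $\Reg_\R$, generic or not.

\subsection{Thimbles and vanishing cycles}

Let $X(u)$ be the tangent hyperplane at $u\in\breve A$. Call $u$ {\em non-degenerate} if the equation of $X(u)$, restricted to $A$, has a Morse critical point at $u$. This condition is Zariski open, and it holds at a point of $\partial W$ farthest from the origin.

Let $u$ be non-degenerate and $X$ be close to $X(u)$. By the Morse lemma with parameters, $A\cap X$ is given near $u$ by an equation
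\begin{equation}
z_1^2+\dots+z_{N-1}^2=h(X),
\label{morse}
\end{equation}
where $h$ and the local coordinates $z$ on $A$ depend holomorphically on $X$. Let $B\subset\C^N$ be a small closed ball centered at $u$. For generic $X$ sufficiently close to $X(u)$ we have
\begin{equation}
H_{N-1}(A\cap B,\,A\cap B\cap X)\simeq \tilde H_{N-2}(A\cap B\cap X)\simeq\Z .
\label{local}
\end{equation}
The first group is generated by the disc
$$\Lambda(u)=\{z=\sqrt{h(X)}\,y : \ y\in\R^{N-1},\ |y|\le1\},$$
and the second by its boundary sphere. A {\em thimble} is a class $\Lambda\in\HH(X_0)$ obtained by transporting such a disc, for any $u$ and with either orientation, along any path from $X$ to $X_0$ in $\Reg$. The boundaries $\Delta=\partial\Lambda$ of thimbles are the {\em vanishing cycles}. They and the classes $\Delta_\pm(X_0)$ are the same as in \cite{V18}; we have only replaced the $N$-dimensional contours used there by their faces lying on $A$.

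Call a non-degenerate point $u$ {\em simple} if it lies in the open stratum of $A$, and the closure of $X(u)$ is transversal to the stratification everywhere except at $u$. Simple points contain a non-empty Zariski open subset of $A$. This follows from the biduality theorem \cite[Ch.~1]{GKZ}: an irreducible projective variety $Y$ satisfies $Y^{\vee\vee}=Y$, and if its dual $Y^\vee$ is a hypersurface, then a hyperplane which is a smooth point of $Y^\vee$ has at most one point of tangency with $Y$. Indeed, the dual $A^\vee$ of the closure of $A$ is an irreducible hypersurface, because non-degenerate points exist. The duals of the closures of the other strata are irreducible and different from $A^\vee$, hence do not contain it. It suffices to take $X(u)$ outside these duals and outside the singular locus of $A^\vee$.

If $u$ is simple, then all other hyperplanes parallel and close to $X(u)$ are generic. Let such a hyperplane $X$ go once around $X(u)$, remaining parallel to it. The {\em Picard--Lefschetz formula} (see \cite[\S 6]{Lamotke}, \cite{APLT}) says that this loop acts on $\HH(X)$ by
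\begin{equation}
\Gamma\mapsto\Gamma\pm\langle\partial\Gamma,\partial\Lambda(u)\rangle\,\Lambda(u).
\label{PL}
\end{equation}
The singularities of $A$ play no role in it, since by the isotopy lemma the family of sections is trivial outside $B$ over the disc bounded by the loop.

\subsection{The theorem}

\begin{theorem}[cf. \cite{V18}, Theorem 1]
\label{main}
Let $\Gamma\in\HH(X_0)$. If the germ $\Int(\Gamma)$ has finitely many branches, then $\langle\partial\Gamma,\Delta\rangle=0$ for every vanishing cycle $\Delta$.

In particular, if $X_0$ lies in a lacuna, then $\langle\Delta_\pm(X_0),\Delta\rangle=0$ for every vanishing cycle $\Delta$.
\end{theorem}

\begin{lemma}
\label{conj}
For any two thimbles $\Lambda,\Lambda'$ there is $g\in\pi$ such that $\Lambda'=\pm g\Lambda$.
\end{lemma}

{\it Proof.} The generic hyperplanes in a small ball around $X(u)$ form a connected set, and the disc $\Lambda(u)$ varies continuously over it. So the thimbles arising from a given point $u$ form a single orbit of the group $\{\pm1\}\times\pi$. This orbit is locally constant in $u$, because one normal form (\ref{morse}) serves for all points close to $u$. Since the set of non-degenerate points is connected, the orbit does not depend on $u$. \hfill $\Box$

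\begin{lemma}
\label{sum}
The constant germ $\vol(W)$ belongs to the additive group $K$ generated by the germs $\Int(\Lambda)$ of all thimbles $\Lambda$.
\end{lemma}

{\it Proof.} The connected manifold $\breve A$ is a complexification of $\partial W$, so a proper algebraic subset of $A$ meets $\partial W$ in a set of measure zero. Hence the normals to $\partial W$ at non-simple points form a set of measure zero in $S^{N-1}$. Thus for almost every real linear function $\ell$ all critical points of $\ell|_{\partial W}$ are simple. Also, for almost every $\ell$ only finitely many of the hyperplanes $X^t=\{\ell=t\}$, $t\in\C$, are non-generic. Fix $\ell$ with both properties.

For real $t$ put $\Gamma^t=\partial W\cap\{\ell\le t\}$. Call a real $t$ with $X^t\in\Reg$ {\em good} if the continuation of $\Int(\Gamma^t)$ from $X^t$ to $X_0$ lies in $K$. The choice of the path does not matter, as $K$ is $\pi$-invariant. We have $\Int(\Gamma^t)=0$ for $t\ll0$ and $\Int(\Gamma^t)=\vol(W)$ for $t\gg0$. So it suffices to show that $t$ remains good as it increases. This is clear between the critical values of $\ell|_{\partial W}$, where the volume is holomorphic near $X^t$.

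Let $s$ be a critical value. Its critical point $u$ is simple, hence unique. Take a small ball $B$ around $u$ and a much smaller $\varepsilon>0$. All hyperplanes $X^t$ with $|t-s|\le\varepsilon$ are transversal to $A\cap\partial B$, and their closures are transversal to the strata outside $B$. By the isotopy lemma, the pairs
\begin{equation}
\bigl(\breve A,\ \breve A\cap(X^t\cup B)\bigr)
\label{modB}
\end{equation}
form a trivial bundle over the whole disc $|t-s|\le\varepsilon$, including its center. In the homology of these pairs, transport from $s-\varepsilon$ to $s+\varepsilon$ along a semicircle therefore agrees with transport along the diameter. The latter takes $\Gamma^{s-\varepsilon}$ to $\Gamma^{s+\varepsilon}$: the union of the chains $\Gamma^t\times\{t\}$ is a relative homology between them in the total space.

Now let $\Gamma'\in\HH(X^{s+\varepsilon})$ be obtained from $\Gamma^{s-\varepsilon}$ along the semicircle. We have shown that $\Gamma^{s+\varepsilon}-\Gamma'$ vanishes in the homology of the pair (\ref{modB}). By the exact sequence of the triple and excision, this difference comes from the group (\ref{local}), that is,
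\begin{equation}
\Gamma^{s+\varepsilon}-\Gamma'=n\,\Lambda(u) \quad\mbox{for some } n\in\Z .
\label{jump}
\end{equation}
So $s+\varepsilon$ is good whenever $s-\varepsilon$ is. \hfill $\Box$ \medskip

{\it Proof of Theorem \ref{main}.} Let $E$ be the complex vector space spanned by the branches of $\varphi=\Int(\Gamma)$. The group $\pi$ permutes these finitely many branches, so its image $G$ in $GL(E)$ is finite. Consider the operator
$$\Tr=\sum_{g\in G}g:\ E\to E .$$
Since $\Tr\circ\, g=\Tr$ for all $g\in G$, its kernel is $\pi$-invariant and contains all differences $g\varphi-\varphi$.

Suppose that $c=\langle\partial\Gamma,\partial\Lambda\rangle\ne0$ for some thimble $\Lambda$. By Lemma \ref{conj}, we can obtain $\Lambda$ from a simple point $u$, along a path starting at a hyperplane parallel to $X(u)$. Formula (\ref{PL}), transported along this path, gives an element $\tau\in\pi$ such that
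$$\tau\varphi-\varphi=\pm c\,\Int(\Lambda).$$
Thus $\Int(\Lambda)\in\ker\Tr$. By Lemma \ref{conj} the same holds for all thimbles, and then by Lemma \ref{sum} the constant $\vol(W)$ lies in $\ker\Tr$. But analytic continuation does not change a constant, so
$$0=\Tr\bigl(\vol(W)\bigr)=|G|\cdot\vol(W)>0 .$$
This contradiction proves the first assertion.

Let $X_0$ lie in a lacuna, and take $\Gamma=\Gamma_\pm$. The identity $F(a,b,\varphi)=0$ extends from real to complex $(a,b)$ and persists under analytic continuation. So all branches of $\varphi$ are roots of one non-zero polynomial over the integral domain of holomorphic germs. They are therefore finite in number, and the first assertion applies. \hfill $\Box$

\begin{remark} \rm
Besides the reflection groups, several other ingredients of \cite{V18} and \cite{V15} have dropped out. We did not use the symmetry or skew-symmetry of the intersection form, the self-intersection indices of vanishing cycles, or the fact that $\Int(\Lambda)\ne0$. Nor did we need the value $n=\pm1$ of the coefficient in (\ref{jump}), found in \cite[\S III.3]{APLT}.
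\end{remark}

\section{Bodies in even-dimensional spaces}

The even-dimensional results on which the original proof depends now follow from the theorem. The first statement below is Lemma 1 of \cite{V18}, and the second is the theorem of \cite{V15} for the bodies considered here.

\begin{corollary}
If $N$ is even, then $\Int(\Lambda)$ has infinitely many branches for every thimble $\Lambda$, and some component of $\Reg_\R$ is not a lacuna.
\end{corollary}

{\it Proof.} For even $N$ the self-intersection index of a vanishing cycle is $\pm2$, see \cite[\S 6]{Lamotke}. So the first statement is Theorem \ref{main} applied to $\Gamma=\Lambda$. Since $\vol(W)\ne0$, at least one of the coefficients $n$ in (\ref{jump}) is non-zero. The corresponding germs $\Int(\Gamma^{s-\varepsilon})$ and $\Int(\Gamma^{s+\varepsilon})$ then cannot both be finite-valued. \hfill $\Box$

\end{document}
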